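# Donkin's good (p,r)-filtration conjecture fails in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donkin conjectured in 1990 that a module $M$ for a simple algebraic group has a good $(p,r)$-filtration if and only if $\mathrm{St}_r\otimes M$ has a good filtration. The conjecture had been proved only for $\mathrm{SL}_2$, and counterexamples were known only for $p\le 3$ and outside type A. We disprove it for every group of rank at least 3, every prime $p$ and every $r$. For $r=1$ and $p\ge7$ we settle it completely: it holds exactly for $\mathrm{SL}_2$ and $\mathrm{SL}_3$.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group with Coxeter number $h$, over an algebraically closed field $k$ of characteristic $p>0$. All modules are rational and finite-dimensional. We write $L(\nu)$, $\nabla(\nu)$, $\Delta(\nu)$, $T(\nu)$ for the simple, induced, Weyl and indecomposable tilting modules. We write $\Lambda_r$ for the set of $p^r$-restricted weights, $\alpha_0$ for the highest short root, and $\mathrm{St}_r=L((p^r-1)\rho)$.

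A *good $(p,r)$-filtration* is a filtration with sections $L(x)\otimes\nabla(\nu)^{(r)}$, where $x\in\Lambda_r$.

**Conjecture $\mathrm{DC}_r$ (Donkin, 1990).** $M$ has a good $(p,r)$-filtration $\iff$ $\mathrm{St}_r\otimes M$ has a good filtration.

### Previous results

- The implication $\Rightarrow$ holds for $p\ge2h-2$ (Andersen [A1], Kildetoft–Nakano [KN]). Bendel, Nakano, Pillen and Sobaje [B1] lowered this bound to $2h-4$.
- Andersen [A1] proved the conjecture for $\mathrm{SL}_2$. The September 2026 survey [B6, §1.2] records this as the only verified case.
- The implication $\Leftarrow$ is known for special modules. For $p\ge h(h-2)$ it holds for the $\nabla(\lambda)$ and for modules $\mathrm{St}_r\otimes V$ (Andersen [A2]; see also Parshall–Scott [PS]).
- Bendel, Nakano, Pillen and Sobaje [B2, B4] found counterexamples for $p=2$ in types $B_{n\ge3}$, $D_{n\geq 4}$, $E_n$, $F_4$, $G_2$, and for $p=3$ in types $C_{n\ge3}$, $F_4$.

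### New results

**Theorem A.** For every $r\ge1$, the conjecture $\mathrm{DC}_r$ is false in each of the following cases:

1. $G$ has rank at least 3, and $p$ is arbitrary;
2. $G$ has type $B_2$ and $p\ge5$, or type $G_2$ and $p\ge7$.

The implication $\Leftarrow$ fails for $\mathrm{SL}_4$ and every $p$, in case 1 whenever $p\ge2h-4$, and in case 2.

If in addition $p\ge3h-4$, then modules with a good $(p,r)$-filtration are not closed under cokernels of injections. So they cannot be characterised by the vanishing of $\mathrm{Ext}^{>0}_G(X,-)$ for any family of modules $X$.

**Theorem B.** $\mathrm{DC}_1$ holds for $\mathrm{SL}_3$ when $p\ge7$. Hence, for $p\ge7$, $\mathrm{DC}_1$ holds if and only if $G$ is $\mathrm{SL}_2$ or $\mathrm{SL}_3$.

The third result says that the conjecture is generically true. Let $\nu$ be a dominant weight in the upper closure of an alcove $C$. Following Gruber and Mancini [GM], a dominant weight $\gamma$ is *reflection small* with respect to $\nu$ if no $\nu+w\gamma$ ($w\in W$) lies strictly beyond an upper wall of $C$.

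**Theorem C.** Let $p\ge2h-4$. Suppose that, for every composition factor $L(x+p^r\nu)$ of $M$ with $x\in\Lambda_r$, every dominant $\gamma$ with $\langle\gamma,\alpha_0^\vee\rangle\le2h-3$ is reflection small with respect to $\nu$. Then $\mathrm{DC}_r$ holds for $M$.

The hypothesis holds, for example, if all the numbers $\langle\nu+\rho,\alpha^\vee\rangle$ have distance at least $2h-3$ from $p\mathbb Z$.

### Method

We study the radical $J$ of the basic algebra of the Frobenius kernel $G_r$. The weights of $J$ are bounded independently of $p$, and the conjecture turns on which walls they cross.

If they cross none, we obtain Theorem C from the idea of [GM] that tensoring with a module whose weights cross no upper wall keeps all composition factors in one alcove, where linkage forces semisimplicity. If they can cross two orthogonal walls, we construct a counterexample. For $\mathrm{SL}_3$ they are too short for this, and a finer linkage argument gives Theorem B.

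We do not treat the remaining small primes in rank 2, or $\mathrm{SL}_3$ with $r\ge2$. We make no claim about Jantzen's question, which is the special case $M=\nabla(\lambda)$.

## 2. Preliminaries

We use the following standard facts [J, II.3–II.6, II.E], and their duals for Weyl filtrations.

- Modules with a good filtration are closed under extensions, summands, tensor products and cokernels of injections. On them $\mathrm{Hom}_G(\Delta(\nu),-)$ is exact, and its dimension is the multiplicity of $\nabla(\nu)$.
- If $\mathrm{Ext}^i_G(\Delta(\mu),L(\eta))\ne0$, then $\mu\le\eta$.
- $\mathrm{St}_r\otimes\nabla(\nu)^{(r)}\cong\nabla((p^r-1)\rho+p^r\nu)$.
- Every composition factor $L(\eta)$ of $\nabla(\nu)$ or $T(\nu)$ satisfies $\eta\uparrow\nu$.

For a $p$-regular dominant weight $\nu$, let $d(\nu)$ be the number of reflection hyperplanes separating $\nu$ from the fundamental alcove. For such weights, $\eta\uparrow\nu$ and $\eta\ne\nu$ imply $d(\eta)<d(\nu)$.

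For $\lambda\in\Lambda_r$ put $Q_\lambda=T((p^r-1)\rho+\lambda)$ and $x_\lambda=(p^r-1)\rho+w_0\lambda$. The *tilting module conjecture* (TMC) says that $Q_\lambda$ restricts to the projective cover of $L(x_\lambda)$ over $G_r$. We need four published results.

**(R1)** [KN, Theorem 9.2.3] $\mathrm{St}_r\otimes M$ has a good filtration if and only if $\mathrm{Hom}_{G_r}(Q_\lambda,M)^{(-r)}$ has one for every $\lambda\in\Lambda_r$.

**(R2)** [So] $\mathrm{DC}_1$ implies TMC.

**(R3)** [B3, B5] TMC holds if $p\ge2h-4$. It holds for all $p$ in types $A_3$ and $B_2$, and for odd $p$ in type $G_2$.

**(R4)** [GM, Remark 2.2, Theorem 2.14] If $\gamma\ne0$ is reflection small with respect to $\nu$, then $\nu$ is $p$-regular. Moreover, all composition factors of $L(\gamma)\otimes L(\nu)$ have highest weights in the upper closure of the alcove of $\nu$.

### A reformulation

Assume TMC. Put $Q=\bigoplus_\lambda Q_\lambda$ and $A=(\mathrm{End}_{G_r}(Q)^{\mathrm{op}})^{(-r)}$. This is a basic algebra on which $G$ acts by automorphisms. With $e_\lambda$ the projections and $J$ the radical,
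$$A=\bigoplus_\lambda ke_\lambda\oplus J\quad\text{as $G$-modules.}$$

From now on, an *$A$-module* $N$ is also a $G$-module for which $A\otimes N\to N$ is a $G$-map. A $G$-module *placed at $\lambda$* is the $A$-module on which $e_\lambda$ acts as 1, while $J$ and the other idempotents act as 0. A *flag* of an $A$-module is a filtration by $A$-submodules in which every section is some $\nabla(\nu)$ placed at some $\lambda$.

**Lemma 1.** The functor $\mathcal F=\mathrm{Hom}_{G_r}(Q,-)^{(-r)}$ is an equivalence from $G$-modules to $A$-modules. Moreover:

1. $\mathrm{St}_r\otimes M$ has a good filtration if and only if the $G$-module $\mathcal FM$ has one.
2. $M$ has a good $(p,r)$-filtration if and only if $\mathcal FM$ has a flag.
3. $A$ has a good filtration. Its composition factors $L(\gamma)$ satisfy $\langle\gamma,\alpha_0^\vee\rangle\le2h-3$.

*Proof.* The module $Q$ is a progenerator for $G_r$. The unit and counit of the resulting Morita equivalence are $G$-equivariant, so $\mathcal F$ is an equivalence.

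Part 1 is (R1). Part 2 holds because $\mathcal F(L(x_\lambda)\otimes V^{(r)})$ is $V$ placed at $\lambda$. By part 1, $A=\mathcal FQ$ has a good filtration.

If $L(\gamma)$ occurs in $A$, then $L(x+p^r\gamma)$ occurs in $Q_\lambda$ for some $x,\lambda\in\Lambda_r$. Hence
$$x+p^r\gamma\uparrow(p^r-1)\rho+\lambda.\tag{1}$$
Pairing with $\alpha_0^\vee$ gives $p^r\langle\gamma,\alpha_0^\vee\rangle\le2(p^r-1)(h-1)$. ∎

Thus, under TMC, the implication $\Rightarrow$ holds, and $\Leftarrow$ becomes the following statement: *every $A$-module that has a good filtration over $G$ has a flag.*

## 3. Proof of Theorem C

TMC holds by (R3). Suppose that $N=\mathcal FM\ne0$ has a good filtration. It suffices to find a submodule $\nabla(\nu)\subseteq e_\lambda N$ killed by $J$, because the quotient again satisfies the hypotheses.

Let $L(\eta)$ be a composition factor of $N$. By Lemma 1(3) and (R4), $\eta$ is regular, and all composition factors of $J\otimes L(\eta)$ lie in the upper closure of the alcove of $\eta$. So $J\otimes L(\eta)$ is semisimple by linkage. Any composition factor $L(\eta')$ that it shares with $N$ has $d(\eta')=d(\eta)$.

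Let $n$ be the least value of $d$ on the $G$-socle of $N$. By the preceding paragraph, the sum of the simple submodules with $d=n$ is $A$-stable. Since $J$ is nilpotent, it kills some $L(\nu)\subseteq e_\lambda N$ with $d(\nu)=n$.

For regular $\eta$ with $d(\eta)<n$, both outer terms vanish in the exact sequence
$$\mathrm{Hom}_G(\mathrm{rad}\,\Delta(\eta),N)\to\mathrm{Ext}^1_G(L(\eta),N)\to\mathrm{Ext}^1_G(\Delta(\eta),N).$$
So the inclusion of $L(\nu)$ extends to an embedding $\nabla(\nu)\subseteq e_\lambda N$.

Now $J\nabla(\nu)$ is a quotient of $J\otimes(\nabla(\nu)/L(\nu))$, so all its composition factors have $d<n$. By the choice of $n$, it is zero. ∎

## 4. Constructing counterexamples

In this section $r=1$ and TMC is assumed.

**Definition.** A *square from $\tau$ to $\sigma$* is a sequence of $G$-maps
$$\nabla(\tau)\xrightarrow{\ f\ }\nabla(\nu)\oplus\nabla(\nu')\xrightarrow{\ g\ }\nabla(\sigma)$$
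with the following properties:

- $gf=0$ and $g$ is surjective;
- both components of $f$ are nonzero;
- there is no nonzero map between $\nabla(\nu)$ and $\nabla(\nu')$ in either direction.

A square leads down from $\tau$ to $\sigma$. The next lemma lets the action of $A$ lead back up.

**Lemma 2.** Let $\lambda,\lambda'\in\Lambda_1$, and let $\sigma,\tau$ be dominant. Suppose that $\mu\in W\lambda$ and $\mu'\in W\lambda'$ satisfy $\mu-\mu'=p(\tau-\sigma)$, and that $\xi=(p-1)\rho+p\sigma+\mu$ is dominant. Then $\nabla(\tau)$ occurs in a good filtration of $e_{\lambda'}Ae_\lambda\otimes\nabla(\sigma)$.

*Proof.* The multiplicity in question is
$$\dim\mathrm{Hom}_G\big(Q_{\lambda'}\otimes\Delta(\tau)^{(1)},\ Q_\lambda\otimes\nabla(\sigma)^{(1)}\big).$$
Since $Q_\lambda$ is a summand of $\mathrm{St}_1\otimes T(\lambda)$, the second argument has a good filtration. Likewise the first has a Weyl filtration. So it suffices to show that the Weyl character $\chi(\xi)$ occurs in both.

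As $Q_\lambda$ is projective over $G_1T$, we can write $\mathrm{ch}\,Q_\lambda=\mathrm{ch}\,\mathrm{St}_1\cdot\sum_\eta q_\eta e^\eta$ [J, II.11]. The sum is $W$-invariant with highest term $e^\lambda$. Therefore $q_\mu=1$, and $q_\eta=0$ whenever $|\eta|>|\mu|$.

Put $\kappa=p(\sigma+\rho)$. By Brauer's formula, the coefficient of $\chi(\xi)$ in $\mathrm{ch}(Q_\lambda\otimes\nabla(\sigma)^{(1)})$ is
$$\sum_{w\in W}\det(w)\,q_{w(\kappa+\mu)-\kappa}.$$
Both $\kappa$ and $\kappa+\mu$ are strictly dominant, so $|w(\kappa+\mu)-\kappa|>|\mu|$ for $w\ne1$. The coefficient is therefore 1.

Since also $\xi=(p-1)\rho+p\tau+\mu'$, the same computation applies to the first argument. ∎

**Proposition 3.** For each $i\in\mathbb Z/n$, suppose given a square from $\tau_i$ to $\sigma_i$ and a weight $\lambda_i\in\Lambda_1$. Suppose there are $\mu_i\in W\lambda_i$ and $\mu_i'\in W\lambda_{i+1}$ such that
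$$\mu_i-\mu_i'=p(\tau_{i+1}-\sigma_i)\ne0,\qquad (p-1)\rho+p\sigma_i+\mu_i\ \text{ is dominant}.$$
Then some $A$-module has a good filtration but no flag. If $p\ge3h-4$, it can be chosen as the cokernel of an injection between modules with flags.

*Proof.* Put $U_i=Ae_{\lambda_i}\otimes\nabla(\sigma_i)$. The submodule $JU_i$ is a $G$-summand of $U_i$, so it has a good filtration. If some $JU_i$ has no flag, we are done.

This cannot happen when $p\ge3h-4$. In that case Lemma 1(3) puts all composition factors of $A$ in the closed fundamental alcove. Every layer $(J^je_{\lambda_i}/J^{j+1}e_{\lambda_i})\otimes\nabla(\sigma_i)$ then has a good filtration, and the $J$-adic filtration refines to a flag.

So assume that each $JU_i$ has a flag. By Lemma 2, and because $\tau_{i+1}\ne\sigma_i$, one of its sections is $\nabla(\tau_{i+1})$ placed at $\lambda_{i+1}$. Let $Y_i$ be the quotient of $U_i$ by the term of the flag just below that section, and put $Y=\bigoplus_iY_i$.

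Place the $i$-th square at $\lambda_i$ and take the direct sum over $i$. This gives a complex of $A$-modules
$$S\xrightarrow{\ f\ }D\xrightarrow{\ g\ }Y/JY,\qquad S=\bigoplus_i\nabla(\tau_i).$$
By construction there is an embedding $\iota:S\to JY$, and $JY$ has a flag. Define
$$Z=\{(y,z)\in Y\oplus D:\ y+JY=g(z)\},\qquad N=Z/(\iota,f)(S).$$
The injection $(\iota,f)$ lands in $Z$ because $gf=0$.

The exact sequence $0\to JY\to Z\to D\to0$ shows that $Z$ has a flag. So does $S$, and hence $N$ has a good filtration. Also $N\ne0$, since it maps onto $Y/JY$. As $g$ is onto, $Z$ maps onto $Y$, and therefore
$$JZ=JY\oplus0=\ker(Z\to D).$$

Suppose that $N$ has a flag, with top section $\nabla(\eta)$. The resulting surjection $Z\to\nabla(\eta)$ kills $JZ$ and $(\iota,f)(S)$. It thus factors through a map $\pi:D\to\nabla(\eta)$ with $\pi f=0$.

The kernel of $Z\to\nabla(\eta)$ has a good filtration, so the canonical map $\Delta(\eta)\to\nabla(\eta)$ lifts to $Z$, and hence to $D$. It follows that some square has a middle summand equal to $\nabla(\eta)$ on which $\pi$ is nonzero. On that summand $\pi$ is an isomorphism. On the other middle summand of the same square it is zero, by the definition of a square.

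Both components of $f$ in that square are nonzero, so $\pi f\ne0$. This is a contradiction. ∎

## 5. Proof of Theorem A

### 5.1. Reductions

It suffices to treat $r=1$, by an observation of Andersen [A2, §4.1]. A module $M$ has a good $(p,1)$-filtration if and only if $M^{(r-1)}$ has a good $(p,r)$-filtration. Also
$$\mathrm{St}_r\otimes M^{(r-1)}=\mathrm{St}_{r-1}\otimes(\mathrm{St}_1\otimes M)^{(r-1)}$$
has a good filtration if and only if $\mathrm{St}_1\otimes M$ does.

If TMC fails, then so does $\mathrm{DC}_1$, by (R2). In every case where Theorem A asserts more than this, TMC holds by (R3). So we assume TMC, and it remains to supply the data for Proposition 3.

We use two facts to produce surjections. First, for $\mathrm{SL}_2$ and $0<c<p$ there is a surjection
$$\nabla(p-1+c)\twoheadrightarrow\nabla(p-1-c).\tag{2}$$

Second, let $\Sigma$ be a set of simple roots, and let $\omega$ be the sum of the fundamental weights outside $\Sigma$. A surjection $\nabla_\Sigma(\eta)\to\nabla_\Sigma(\eta')$ for the Levi subgroup induces a surjection
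$$\nabla(\eta+m\omega)\twoheadrightarrow\nabla(\eta'+m\omega)\qquad(m\gg0).\tag{3}$$
Indeed, $\omega$ is ample on $G/P_\Sigma$, and Serre vanishing applies to the bundle associated with the kernel.

### 5.2. Rank at least 3

Choose distinct simple roots $\alpha,\beta$ that are both adjacent to a simple root $\delta$. They are orthogonal. Let $\Sigma=\{\alpha,\beta\}$, and for $m\gg0$ put
$$\sigma=(p-2)(\varpi_\alpha+\varpi_\beta)+m\omega,\qquad\tau=\sigma+\alpha+\beta.$$

The Levi subgroup has derived group $\mathrm{SL}_2\times\mathrm{SL}_2$. Apply (2) with $c=1$ in each factor, and induce as in (3). This gives a commutative diagram of four surjections. After changing one sign it becomes
$$\nabla(\tau)\to\nabla(\sigma+\alpha)\oplus\nabla(\sigma+\beta)\to\nabla(\sigma).$$
The two middle weights are incomparable, so this is a square.

Now put
$$\lambda=(p+\langle\delta,\alpha^\vee\rangle)\varpi_\alpha+(p+\langle\delta,\beta^\vee\rangle)\varpi_\beta+\varpi_\delta.$$
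Both Cartan integers lie in $\{-1,-2\}$, so $\lambda\in\Lambda_1$ for every $p$.

The weight $\mu=s_\delta\lambda=\lambda-\delta$ satisfies $\langle\mu,\alpha^\vee\rangle=\langle\mu,\beta^\vee\rangle=p$. Hence $\mu'=s_\alpha s_\beta\mu$ satisfies $\mu-\mu'=p(\alpha+\beta)$. Finally $\mu+\rho$ is dominant, and so is $(p-1)\rho+p\sigma+\mu$. Proposition 3 applies with $n=1$.

### 5.3. Types $B_2$ and $G_2$

Here we use two squares. In each type we choose a simple root $\alpha$, a positive root $\beta\perp\alpha$, and vectors $v,y_1,y_2,\mu_1,\mu_2$, with $m\gg0$.

**Type $B_2$, $p\ge5$.** Use coordinates in which $\varpi_1=(1,0)$ and $\varpi_2=(\frac12,\frac12)$. Take $\alpha=(0,1)$, $\beta=(1,0)$ and
$$v=(mp,\tfrac p2),\qquad y_1=(1,\tfrac12),\qquad y_2=(\tfrac12,1),$$
$$\mu_1=(p+1,2),\qquad\mu_2=(\tfrac p2-1,\tfrac{3p}2-2).$$
Then $\mu_i\in W\lambda_i$, where $\lambda_1=(p-1)\varpi_1+4\varpi_2$ and $\lambda_2=(p-1)\varpi_1+(p-2)\varpi_2$ are restricted.

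**Type $G_2$, $p\ge7$.** Let $\alpha=\alpha_1$ be the short simple root and $\beta$ the highest root. Take
$$v=p\varpi_1+(m+\tfrac12)p\varpi_2,\qquad y_1=y_2=2\varpi_1-\tfrac12\varpi_2=\tfrac12s_{\alpha_2}\rho,$$
$$\mu_1=(p-1)s_{\alpha_2}\rho,\qquad\mu_2=s_{\alpha_2}\rho.$$
Then $\mu_i\in W\lambda_i$, where $\lambda_1=(p-1)\rho$ and $\lambda_2=\rho$.

In both types put
$$\sigma_i=v-y_i-\rho,\qquad\tau_i=v+y_i-\rho.$$
These are dominant integral weights, and
$$\mu_1+\mu_2=p(y_1+y_2)=p(\tau_2-\sigma_1)=p(\tau_1-\sigma_2).$$
Since $-1\in W$, we may take $\mu_i'=-\mu_{i+1}$. The dominance condition holds because $\langle\mu_i,\alpha^\vee\rangle>0$ and $m\gg0$. It remains to construct a square from $\tau_i$ to $\sigma_i$. We drop the index $i$.

For $\epsilon\in\{\alpha,\beta\}$ we have $\langle v,\epsilon^\vee\rangle\in p\mathbb Z$ and $\langle y,\epsilon^\vee\rangle\in\{1,2\}$. For every other positive root $\epsilon$ we have $\langle v,\epsilon^\vee\rangle\in\frac p2+p\mathbb Z$ and $|\langle y,\epsilon^\vee\rangle|<\frac p2$. Hence
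$$\sigma,\qquad\nu=\sigma+\langle y,\alpha^\vee\rangle\alpha,\qquad\nu'=\sigma+\langle y,\beta^\vee\rangle\beta,\qquad\tau$$
are linked regular weights in the four alcoves around $v-\rho$. As $d(\nu)=d(\nu')$, there are no nonzero maps between $\nabla(\nu)$ and $\nabla(\nu')$.

We recall [J, II.7.19]. Let $\eta<\eta'$ be regular dominant weights that are mirror images in a common wall of their alcoves, and let $\Theta$ be the corresponding wall-crossing functor. Then $\mathrm{Hom}_G(\nabla(\eta'),\nabla(\eta))\cong k$, and there is a nonsplit exact sequence
$$0\to\nabla(\eta)\to\Theta\nabla(\eta)\to\nabla(\eta')\to0.$$
Up to a scalar, the first map is the unit of adjunction. The counit $\Theta\nabla(\eta)\to\nabla(\eta)$ kills its image, since the sequence does not split. So the counit induces a nonzero map $\nabla(\eta')\to\nabla(\eta)$.

The reflection in the $\beta$-wall carries $(\sigma,\nu)$ to $(\nu',\tau)$, so these two pairs have the same $\Theta$. Let $a:\nabla(\nu)\to\nabla(\sigma)$ and $a':\nabla(\tau)\to\nabla(\nu')$ be the maps induced by the counit. Since $\langle v,\alpha^\vee\rangle=p$, both are surjective, by (2), (3) and uniqueness up to scalars.

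Choose a nonzero map $u:\nabla(\nu')\to\nabla(\sigma)$. By naturality, $\Theta u$ induces $u':\nabla(\tau)\to\nabla(\nu)$ with $au'=ua'\ne0$. Then $f=(u',-a')$ and $g=(a,u)$ form a square. Proposition 3 applies with $n=2$, and Theorem A follows. ∎

## 6. Proof of Theorem B

Let $G=\mathrm{SL}_3$, $p\ge7$ and $r=1$. TMC holds by (R3). Write weights in fundamental coordinates and put $\mathrm{ht}(a,b)=a+b$, so that simple roots have height 1.

Call a $G$-module *small* if all its weights have height at most 2. By linkage, a small module is a direct sum of simple Weyl modules. Its dual is also small.

**Lemma 4.** $A$ is small. Moreover $J=J_1\oplus J^2$ for a $G$-submodule $J_1$ whose weights have heights in $\{-1,0,1\}$.

*Proof.* Suppose that $\mathrm{ht}\,\gamma\ge3$ in (1). The right side of (1) has height at most $4p-4$, so $\mathrm{ht}\,\gamma=3$ and $\mathrm{ht}\,x\le p-4$. Then both sides are regular, with $d(x+p\gamma)=6$ and $d((p-1)\rho+\lambda)\le1+1+3$. This contradicts (1), so $A$ is small.

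The module $J/J^2$ is dual to the sum of the modules $\mathrm{Ext}^1_{G_1}(L(x),L(x'))^{(-1)}$ for $x,x'\in\Lambda_1$. By Yehia's computation ([Y]; see [St, Proposition 2.3]), these involve only $k$, $L(1,0)$ and $L(0,1)$. Since $A$ is semisimple as a $G$-module, $J^2$ has a complement in $J$. ∎

We now pass to dual modules. This replaces $A$ by $A^{\mathrm{op}}$, for which Lemma 4 also holds. By Lemma 1 and induction on dimension, it suffices to prove the following.

**Claim.** If $N\ne0$ is an $A$-module with a Weyl filtration, then $H=N/JN$ has a quotient $\Delta(\nu)$ placed at some $\lambda$.

Indeed, the kernel of the surjection $N\to\Delta(\nu)$ again has a Weyl filtration.

### Step 1. The choice of $\nu$

Let $\psi:N\to X$ be a nonzero $G$-map, and let $j\ge0$ be maximal with $\psi(J^jN)\ne0$. The map $a\otimes z\mapsto\psi(az)$ on $J^j\otimes N$ factors through $J^j\otimes H$. This gives a nonzero $G$-map
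$$H\to E\otimes\psi(J^jN),\qquad E=(J^j)^*\ \text{ small}.\tag{4}$$

Taking $X$ to be a Weyl quotient of $N$, we see that $H$ maps nontrivially to some Weyl module. Choose a nonzero $G$-map $\varphi:H\to\Delta(\nu)$ with $\mathrm{ht}\,\nu$ minimal. We may assume that $\varphi$ is supported on a single $e_\lambda H$. We will show that $\varphi$ is surjective.

The *depth* of a weight $\eta$ is $\mathrm{ht}(\nu-\eta)$. A module has *depth $\ge n$* if all its weights do. Tensoring with a small module lowers depth by at most 2. Call $X$ *null* if $\mathrm{Hom}_G(H,X)=0$. We record four facts.

**(a)** *A module of depth $\ge1$ with a Weyl filtration is null.*

This is the minimality of $\mathrm{ht}\,\nu$.

**(b)** *The highest weights of the Weyl factors of $N$ have depth $\le2$. Hence $\mathrm{Ext}^i_G(N,X)=0$ for all $i\ge0$ if $X$ has depth $\ge3$.*

A Weyl factor whose highest weight has maximal depth is a quotient of $N$. Apply (4) to this quotient and use (a).

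**(c)** *If $X'$ is null and $X'\to X$ has kernel and cokernel of depth $\ge4$, then $X$ is null.*

The module $JN=J_1N$ is a quotient of $J_1\otimes N$. By (b) and Lemma 4, it is generated by weight vectors of depth $\le3$. So $\mathrm{Hom}_G(JN,V)=0$ for every $V$ of depth $\ge4$. Together with (b), this gives $\mathrm{Hom}_G(H,V)=\mathrm{Ext}^1_G(H,V)=0$, and (c) follows.

**(d)** *Let $0\to K\to P\to X\to0$ be exact, with $P$ null and $K$ of depth $\ge3$. Let $K^\circ\subseteq K$ be generated by the weight vectors of depth 3. If $E\otimes K^\circ$ is null for all small $E$, then $X$ is null.*

Given a map $H\to X$, lift it to $\psi:N\to P$ using (b). Then $\psi(JN)\subseteq K$. In fact $\psi(JN)\subseteq K^\circ$, since $JN$ is generated in depth $\le3$. Now (4) forces $\psi(JN)=0$. So $\psi$ factors through $H$, and is therefore zero.

Suppose from now on that $I=\mathrm{im}\,\varphi$ is a proper submodule of $\Delta(\nu)$. We show that $I$ is null, which is a contradiction.

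### Step 2. A presentation of $I$

The module $I$ has depth $\ge1$. By (b), it is generated in depth $\le2$. We construct an exact sequence
$$0\to K\to P\to I\to0\tag{5}$$
in which $K$ has depth $\ge3$, and $P$ has a Weyl filtration whose highest weights are linked to $\nu$ and have depth 1 or 2.

Let $v$ be a highest weight vector of $\Delta(\nu)$, and let $F_1,F_2$ be the negative simple root vectors. Let $P_1=\bigoplus\Delta(\nu-\alpha_i)$, summed over those $i$ with $0\ne F_iv\in I$. For such $i$, the vector $F_iv$ is maximal, so $\langle\nu,\alpha_i^\vee\rangle$ is a positive multiple of $p$. Let $I_1$ be the image of the natural map $P_1\to I$.

For these $i$, the vectors $F_jF_iv$ ($j=1,2$) are linearly independent. Indeed $F_i^2v\ne0$, and the $(\nu-\alpha_1-\alpha_2)$-weight space is spanned by $F_1F_2v$ and $F_2F_1v$. That space has dimension 2, unless the other coordinate $\langle\nu,\alpha_j^\vee\rangle$ is zero, in which case it has dimension 1 and $F_jv=0$. So $K_1=\ker(P_1\to I_1)$ has depth $\ge3$.

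The quotient $I/I_1$ has depth $\ge2$ and is generated in depth 2. A weight basis of its depth 2 part gives a surjection $P_2\to I/I_1$ from a direct sum of Weyl modules, with kernel of depth $\ge3$.

Since $\mathrm{Ext}^2_G(P_2,K_1)=0$, the pulled-back class in $\mathrm{Ext}^1_G(P_2,I_1)$ lifts to $\mathrm{Ext}^1_G(P_2,P_1)$. The corresponding extension $P$ gives (5).

By (a), $P$ is null. By (d), it remains to show that $E\otimes K^\circ$ is null for every small $E$. We may assume that $K^\circ\ne0$.

### Step 3. Linkage

Write $\nu+\rho=(a,b)=(t_1-t_2,\ t_2-t_3)$ with integers $t_i$. If $\nu-i\alpha_1-j\alpha_2$ is linked to $\nu$, then
$$(t_1-i,\ t_2+i-j,\ t_3+j)\ \text{ is a permutation of }\ (t_1,t_2,t_3)\ \text{ modulo }p.\tag{6}$$

Every depth 3 weight of $K$ is maximal, and hence linked to $\nu$. The weight $\nu-3\alpha_1$ cannot occur. It would force $a\equiv3$, and it would also require a factor $\Delta(\nu-i\alpha_1)$ of $P$ with $i\in\{1,2\}$, forcing $a\equiv i$. Likewise $\nu-3\alpha_2$ cannot occur.

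For $(i,j)=(2,1)$ or $(1,2)$, the permutation in (6) has no fixed point, so it is a 3-cycle. This gives
$$(a,b)\equiv(2,-1),\quad(-1,2)\quad\text{or}\quad(1,1)\pmod p.$$

Choose an exact sequence
$$0\to K'\to P'\to K^\circ\to0,$$
where $P'$ is a direct sum of Weyl modules with highest weights of depth 3, and $P'\to K^\circ$ is bijective in depth 3. Then $E\otimes P'$ is null by (a). Every composition factor $L(\nu-i\alpha_1-j\alpha_2)$ of $K'$ satisfies (6), with $i,j\ge1$ and $i+j\ge4$.

**The case $(a,b)\equiv(2,-1)$.** We may take $(t_1,t_2,t_3)\equiv(1,-1,0)$. If $1\le i,j\le4$, then (6) forces $i\le2$ and $j=1$. So $K'$ has depth $\ge6$, and $E\otimes K^\circ$ is null by (c). The case $(-1,2)$ is symmetric.

**The case $(a,b)\equiv(1,1)$.** We may take $(t_1,t_2,t_3)\equiv(1,0,-1)$. If $1\le i,j\le6$, then (6) forces $i,j\le2$, because $p\ge7$. So the only possible composition factor of $K'$ with highest weight of depth $\le7$ is $L(\zeta)$, where $\zeta=\nu-2\alpha_1-2\alpha_2$. The same holds for $\Delta(\zeta)$ if $\zeta$ is dominant.

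A basis of the weight space $K'_\zeta$ therefore gives a map $R\to K'$ with kernel and cokernel of depth $\ge8$. Here $R$ is a possibly empty direct sum of copies of $\Delta(\zeta)$.

Fix a linkage class $c$, and write $X_c$ for the corresponding summand of a module $X$. We show that $(E\otimes K^\circ)_c$ is null.

*Suppose first that $(E\otimes R)_c$ has depth $\ge3$.* Then so does $(E\otimes K')_c$. For any small $E'$, consider the map
$$E'\otimes(E\otimes R)_c\to E'\otimes(E\otimes K')_c.$$
Its source is null by (a), and its kernel and cokernel have depth $\ge4$. So its target is null by (c). Applying (d) to the surjection $(E\otimes P')_c\to(E\otimes K^\circ)_c$ shows that $(E\otimes K^\circ)_c$ is null.

*Otherwise $(E\otimes R)_c$ has a maximal weight of depth 2.* Then $c$ contains $\zeta+\gamma$ for some $\gamma\in\{(2,0),(1,1),(0,2)\}$. Modulo $p$, the weight $\zeta+\gamma+\rho$ is $(1,-1)$, $(0,0)$ or $(-1,1)$. So every $\xi\in c$ satisfies $\langle\xi+\rho,\alpha^\vee\rangle\equiv0$ or $\pm1$ for every root $\alpha$.

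Since $\mathrm{ht}(\nu+\rho)\equiv2$, the depth of every $\xi\in c$ is congruent to 1, 2 or 3 modulo $p$. But $E\otimes P$ has depth $\ge-1$. Hence $(E\otimes P)_c$ has depth $\ge1$, and it is null by (a). So is its submodule $(E\otimes K^\circ)_c$.

Thus $E\otimes K^\circ$ is null in every case. By (d), $I$ is null, contradicting $\varphi\ne0$. This proves the Claim, and with it $\mathrm{DC}_1$ for $\mathrm{SL}_3$. The classification for $p\ge7$ now follows from Theorem A and Andersen's theorem for $\mathrm{SL}_2$. ∎
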